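# Adam can go uphill: the exact rate of Adam under heavy-tailed noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the gradient noise has only a finite $p$-th moment, $1<p\le2$. We show that the best dimension-free rate of Adam, over all choices of its hyperparameters, is $T^{-(3p-4)_+/(4p)}$ up to logarithms. For every $p<2$ this is polynomially slower than the rate of sign-based methods, which answers a COLT 2026 open problem in the negative. For $p<4/3$ and all standard momentum parameters there is no dimension-free convergence at all. The hard instances are convex, and with high probability every Adam direction on them points uphill. In logarithmic dimension with a fixed stabilizer $\varepsilon$, the threshold moves from $4/3$ to $6/5$. With a stabilizer matched to the noise of each coordinate, unclipped Adam attains the minimax rate with stretched-exponentially small failure probability.

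## 1. Setting and results

Fix $p\in(1,2]$ and put $r=1-1/p$. For $L\in(0,\infty)^d$ let $\|x\|_L^2=\sum_iL_ix_i^2$. Write $h_t=\nabla f(x_t)$, and let $g_t=h_t+\xi_t$ be the stochastic gradient. We assume:

* **(S)** $f(x_1)-\inf f\le\Delta$, and $\|\nabla f(x)-\nabla f(y)\|_{1/L}\le\|x-y\|_L$ for all $x,y$.
* **(N)** $\mathbb E_{t-1}\xi_t=0$, and $\mathbb E_{t-1}|\xi_{t,i}|^p\le\sigma_i^p$ for all $i$.

For $\beta_1\in[0,1)$ and $\beta_2\in[0,1]$ define
$$n_t=\sum_{\tau=0}^{t-1}\beta_2^\tau,\qquad a_{tk}=\frac{\beta_1^{t-k}}{\sum_{\tau=0}^{t-1}\beta_1^\tau},\qquad b_{tk}=\frac{\beta_2^{t-k}}{n_t}.$$
Bias-corrected Adam [1], with optional decoupled weight decay $\lambda_t$, is the coordinatewise iteration
$$u_t=\frac{\sum_{k\le t}a_{tk}g_k}{\sqrt{\sum_{k\le t}b_{tk}g_k^2}+\varepsilon_t},\qquad x_{t+1}=(1-\lambda_t)x_t-\gamma_tu_t. \tag{1}$$
Rescaling $\gamma_t$ and $\varepsilon_t$ gives Adam without bias correction. RMSProp is the case $\beta_1=0$, and AdaGrad is the case $\beta_1=0$, $\beta_2=1$.

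### Previous results

Hong and Lin [2] proved high-probability convergence of Adam under an almost-sure affine bound on the noise. Under finite variance, Adam attains the optimal rate $T^{-1/4}$ in expectation [3]. With probability $1-\delta$, its average squared gradient is $\tilde O((\delta T)^{-1/2})$ [4]. This polynomial dependence on $\delta$ is sharp for $\beta_2=1-1/T$ [5]; see also [6].

For $p<2$ the minimax exponent is $(p-1)/(3p-2)$ [7, 8]. Sign-based methods attain the dimension-free bound [9]
$$\frac1T\sum_{t\le T}\mathbb E\|h_t\|_1\lesssim A_T:=\Big(\frac{\Delta\|L\|_1}{T}\Big)^{\frac{p-1}{3p-2}}\|\sigma\|_1^{\frac p{3p-2}}. \tag{2}$$
Yu, Tao, Wan, Luo and Zhang [10] posed the open problem of proving or refuting (2) for AdamW. They gave an obstruction for particular hyperparameter regimes.

Liu [11] proved the rate $\tilde O(T^{-(3p-4)/(4p)})$ for AdaGrad when $p>4/3$. His lower bound has the minimax exponent, which leaves a polynomial gap. The restriction $p>4/3$ also appears in his nonsmooth analysis of Adam [12]. Other upper bounds treat vector-form Adam [13], or bounded gradients with time-varying momentum parameters [14].

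Kim and Fan [15] study coordinatewise stabilizers under heavy tails. I have not been able to consult the text of that preprint, and I claim no priority for the fact that such stabilizers recover (2).

### Lower bounds

Call an instance *normalized* if $\Delta,\|L\|_1,\|\sigma\|_1\le1$, $f$ is convex, $x_1=0$, and the noise vectors $\xi_t$ are independent and do not depend on the iterates. A run *stalls at level $A$* if
$$f(x_t)\ge f(x_1)\quad\text{and}\quad\|\nabla f(x_t)\|_1\ge A\qquad\text{for all }t\le T+1.$$
Put $\ell=\log_2T$ and
$$\alpha=\frac{(3p-4)_+}{4p}=\Big(r-\frac14\Big)_+.$$

**Theorem 1 (main result).** Let $T\ge T_0(p)$.

**(a)** There is a normalized instance with i.i.d. noise and $d\le T^{50}$ with the following property. Take any $\beta_1^4\le\beta_2$ and any deterministic scalars $\varepsilon_t\ge0$. With probability at least $1-2T^{-1/2}$, simultaneously for all sequences $\gamma_t\ge0$ and $\lambda_t\in[0,1]$, Adam stalls at level
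$$c_p\quad\text{if }p<4/3,\qquad\qquad c_p\,T^{-\alpha}\ell^{-10}\quad\text{if }p\ge4/3.$$

**(b)** For every pair $(\beta_1,\beta_2)$, without restriction, there is a normalized instance with $d\le T^{50}$ on which the same conclusion holds at level $c_pT^{-\alpha}\ell^{-10}$, with probability at least $1-2/\ell$. The parameters $d,L,\sigma$ do not depend on the pair.

Part (a) includes the customary range $\beta_1^2\le\beta_2$. The step sizes may even be chosen with hindsight.

Since $\alpha<(p-1)/(3p-2)$ for $1<p<2$, **no tuning of AdamW satisfies (2) for any $p<2$.** Theorem 1 also shows that the exponent and the threshold in [11] are optimal among dimension-free bounds.

The phenomenon already occurs in logarithmic dimension when $\varepsilon$ is not allowed to grow.

**Theorem 2.** Let $T\ge T_0(p)$, and consider either of the following cases:

* $\varepsilon_t=0$ and $\alpha'=\alpha$;
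* $\varepsilon_t\in[0,1]$ is deterministic, $p\le4/3$, and $\alpha'=(5p-6)_+/(4p)$.

There is a normalized instance with i.i.d. noise and $d\le2\ell$ with the following property. For any $\beta_1\le\beta_2$, with probability at least $1-C_p/\ell$, Adam with $\lambda_t=0$ and any nonincreasing $\gamma_t\ge0$ stalls at level $\frac12T^{-\alpha'}\ell^{-11}$.

### Upper bounds

Here $\lambda_t=0$, the step size $\gamma$ is constant, and $\beta_2=1-1/n$. The stabilizer is constant in time but may be a vector $(\varepsilon_i)$. Put $G=\sqrt{\Delta\|L\|_1}$.

**Theorem 3.** Assume (S) and (N). Let $2\le n\le T$, $\beta_1\le\beta_2^2$ and $\varepsilon_i>0$. Set $s_i=\sigma_in^{-r}$ and
$$\mathcal L=1+\frac nT\log\Big(T+\frac{T^3(\|\sigma\|_1+G+\gamma\|L\|_1)}{\min_i\varepsilon_i}\Big),\qquad Q=\frac{\Delta}{\gamma T}+\mathcal L\Big(\gamma\|L\|_1+\sum_i\frac{s_i^2}{s_i+\varepsilon_i}\Big).$$
Then, with $C$ depending only on $\beta_1$,
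$$\frac1T\sum_{t\le T}\mathbb E\|h_t\|_1\le C\Big(n^{1/4}Q+\sqrt{Q\,(\|\varepsilon\|_1+\|\sigma\|_1n^{1/2-r})}\Big).$$

Suppose $\Delta,\|L\|_1,\|\sigma\|_1\le1$, and take $n=T$ and $\gamma=T^{-1/2}$.

* With $\varepsilon_i=1/d$, the bound is $O(T^{1/4-r}\log(dT))$. For $p\le4/3$, not moving gives $O(1)$. So **Theorem 1 is sharp up to logarithms for every $p$.**
* With a fixed scalar $\varepsilon\in(0,1]$, $d=O(\log T)$ and $p\le4/3$, the bound is $\tilde O(T^{-(5p-6)/(4p)})$. This matches Theorem 2 for $6/5<p\le4/3$. In that setting a polynomial rate is therefore possible **exactly when $p>6/5$**.

The last theorem returns to the high-probability question of [2]. Choose
$$n=\Big(\frac{\|\sigma\|_1\sqrt T}{G}\Big)^{\frac{2p}{3p-2}},\qquad\gamma=\frac{\Delta}{G\sqrt T},\qquad\varepsilon_i=\sigma_in^{1/2-r}. \tag{3}$$
If a common bound is used for all $\sigma_i$, this is ordinary Adam with a scalar stabilizer. Thus a growing scalar stabilizer achieves the optimal exponent at the price of a factor polynomial in $d$. Theorem 1 shows that such a price is unavoidable.

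**Theorem 4.** For each $\beta_1$ there are constants $K,C$ with the following property. Assume (S), (N) and (3), with $n\ge K$, $T\ge\max(3,n\log T)$, and $\varepsilon_i^2\ge K\Delta L_i$ for all $i$. Then
$$\Pr\Big(\frac1T\sum_{t\le T}\|h_t\|_1\le CA_T\Big)\ge1-5e^{-G/A_T}.$$
The moment bound in (N) is needed only when $\|h_t\|_{1/L}^2\le K\Delta$.

Here $G/A_T\asymp T^{(p-1)/(3p-2)}$. Affine noise, $\mathbb E_{t-1}|\xi_{t,i}|^p\le\sigma_{0,i}^p+\sigma_{1,i}^p|h_{t,i}|^p$, is covered by taking $\sigma_i=\sigma_{0,i}+(1+\sigma_{1,i})\sqrt{K\Delta L_i}$. All hypotheses then hold for large $T$. In particular, at $p=2$ a shorter memory removes the polynomial dependence on $1/\delta$ for the average gradient norm.

### The idea behind the lower bound

Let $n$ be the memory length of the denominator. A coordinate with slope about $n^{-r}$ can hide its mean in events of probability below $1/n$. Adam then sees a constant gradient of the wrong sign, and climbs at rate $n^{-r}$. This is the mechanism of Reddi, Kale and Kumar [16].

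A coordinate with slope $A$ and heavy-tailed outliers has denominator about $n^{1/2-r}$, as in the corridor example of [10]. It descends at rate $A^2n^{r-1/2}$.

We let the first kind of coordinate cancel the second, which works when $A\ll n^{1/4-r}$. A multiscale construction does this for all memory lengths and stabilizers at once.

## 2. Proofs of the lower bounds

In this section $c,C>0$ depend only on $p$, and $T$ is large. Throughout the paper, $\tau=t-k$ is the age of sample $k$ at time $t$. For integers $m\ge1$ and $\beta\in[0,1]$, the inequality $\beta^{\tau/m}\le\beta^{\lfloor\tau/m\rfloor}$ gives
$$\sum_{\tau<t}\beta^{\tau/m}\le m\sum_{\tau<t}\beta^\tau. \tag{4}$$

### 2.1 Reduction to a constant gradient

We will construct independent vectors $g_1,\dots,g_T$ with a common mean $h$, such that $0<h_i\le\sigma_i$ and $\mathbb E|g_{t,i}-h_i|^p\le\sigma_i^p$. Dividing all the vectors by a constant only rescales $\varepsilon_t$ in (1). So we may normalize to $\|\sigma\|_1\le1$.

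Put $L=\sigma$, $\xi_t=g_t-h$, and
$$f(x)=\psi(\langle h,x\rangle),\qquad\psi(z)=\begin{cases}z,&z\ge0,\\ e^z-1,&z<0.\end{cases}$$
The function $\psi$ is convex, $\psi\ge-1$, and $\psi'$ is 1-Lipschitz. Also $\|h\|_{1/L}^2\le\|h\|_1\le1$. Hence the instance is normalized, and $\nabla f=h$ on the half-space $\langle h,x\rangle\ge0$.

Compute $u_t$ from the constructed vectors. If $\langle h,u_t\rangle\le0$ for all $t\le T$, then by induction the iterates stay in the half-space and Adam receives exactly these vectors. This holds for all $\gamma_t\ge0$ and $\lambda_t\in[0,1]$, so the run stalls at level $\|h\|_1$.

If $\lambda_t=0$ and $\gamma_t$ is nonincreasing, Abel summation shows that it suffices to have $\sum_{k\le t}\langle h,u_k\rangle\le0$ for all $t\le T$.

### 2.2 The noise

If $\Pi$ is Poisson with mean $q$, then
$$\mathbb E|\Pi-q|^p\le\mathbb E|\Pi-q|+\mathbb E|\Pi-q|^2\le3q. \tag{5}$$
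We use two kinds of coordinates.

**Decoys.** A decoy with slope $s$, rate $\pi\le1$ and profile $z_k\in(0,1]$ outputs
$$s\big(-z_k+(1+z_k)\Pi_k/\pi\big)$$
at time $k$, where the $\Pi_k$ are independent Poisson variables with mean $\pi$. Its mean is $s$. By (5) we may take $\sigma_i=6s\pi^{-r}$. Until its first jump, all its outputs are negative, so its contribution to $\langle h,u_t\rangle$ is negative.

**Multiscale coordinates.** Fix $\rho\in[r,1/2]$, depending only on $p$. Let $J=\lceil2\ell\rceil$, $q_j=2^{-j}$ and $w_j=q_j^\rho$. For $1\le j\le J$, a variable of *type $j$* is
$$Y=-1+\sum_{m=j}^J\frac{2w_m}{w_jq_m}\Pi_m,$$
where the $\Pi_m$ are independent Poisson variables with means $q_m$. Every jump has size at least 2. Therefore
$$|Y|\ge1,\qquad\Pr(Y\ne-1)\le2q_j,\qquad1\le\mu_j:=\mathbb EY\le\mathbb E|Y|\le C,\qquad\mathbb EY^2\le CT^2.$$
By (5), both $w_j\mu_j$ and $w_j(\mathbb E|Y-\mu_j|^p)^{1/p}$ are at most
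$$6\sum_{m=j}^J2^{-m(\rho-r)}. \tag{6}$$
The sum of (6) over $j$ is at most $C\ell^2$. It is at most $C$ if $\rho>r$.

Fix $t\le T$, and abbreviate $a_k=a_{tk}$, $b_k=b_{tk}$ and $n=n_t$. For independent type-$j$ variables $Y_1,\dots,Y_t$ and $\eta\ge0$, put
$$V=\sum_kb_kY_k^2\ge1,\qquad U_j^\pm=\frac{\sum_ka_kY_k^\pm}{\sqrt V+\eta},\qquad\kappa(q)=\sum_ka_k\min\Big(1,\frac q{\sqrt{b_k}}\Big).$$
A coordinate that outputs $\theta Y_k$ has Adam direction $U_j^+-U_j^-$, with $\eta=\varepsilon_t/\theta$.

**Lemma 5.**

1. $\mathbb EU_j^+\le C\min\{1/(1+\eta),\ \kappa(q_j)\}$.
2. If $\Lambda\ge\max(1,\log n)$ and $q_jn\ge4\Lambda$, then $\mathbb EU_j^+\le C\Lambda w_jn^{\rho-1/2}$.
3. $\Pr\big(U_j^-<\frac1{4(1+\eta)}\big)\le Cjq_jn$.

*Proof.* (1) Use $V\ge1$ and $Y_k^+/\sqrt V\le\mathbf 1\{Y_k>0\}/\sqrt{b_k}$.

(2) Since $n(1-\beta_2)\le1$, every sample of age $\tau<n/2$ has weight at least $1/(2n)$ in $V$. Fix $k$. As $n\ge4$, there are at least $n/4$ such samples other than $k$.

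Choose $m\in[j,J]$ with $4\Lambda\le q_mn<8\Lambda$. With probability at least $1-e^{-\Lambda}\ge1-1/n$, one of these samples has a level-$m$ jump. In that case
$$\sqrt V\ge\frac{q_m^{\rho-1}}{w_j\sqrt{2n}}\ge\frac{c\,n^{1/2-\rho}}{\Lambda w_j}.$$
This event is independent of $Y_k$, and $V\ge1$ always. Hence $\mathbb E[Y_k^+/\sqrt V]\le C(\Lambda w_jn^{\rho-1/2}+1/n)$. The last term is absorbed because $w_j\ge n^{-\rho}$. Now average over $k$ with weights $a_k$.

(3) If $\beta_2^{\tau/4}|Y_k|\le1$ for all $k$, then $V\le2$ by (4). For a given $k$, this condition fails with probability at most
$$\min(2q_j,C\beta_2^{\tau/4})\le Cq_j^{1-1/j}\beta_2^{\tau/(4j)}=2Cq_j\beta_2^{\tau/(4j)}.$$
By (4), these probabilities sum to at most $Cjq_jn$. By Markov's inequality, $\sum_ka_k\mathbf 1\{Y_k=-1\}\ge1/2$ except with probability $4q_j$. When both events hold, $U_j^-\ge1/(2(\sqrt2+\eta))$. ∎

### 2.3 Combining the scales

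Let $j_0$ be an integer exceeding a sufficiently large constant depending on $p$, such that $2^{j_0}\le T$ and
$$w_{j_0}^2\,x^{2\rho-1/2}\le(\log_2x)^{-3}\qquad\text{for all }x\in[2^{j_0},T]. \tag{7}$$
Put $\theta_j=2^jT^{-50}$ and $\Theta=\theta_J\le2T^{-48}$.

The *main block* contains, for each $j\in[j_0,J]$, exactly $N_j=\lceil w_j/\theta_j\rceil$ coordinates that output $\theta_j$ times a type-$j$ variable. All these variables are independent. We have $w_j\le N_j\theta_j\le2w_j$, and the block has at most $T^{50}/2$ coordinates.

Fix $t$ and write $\varepsilon=\varepsilon_t$. Let $R$ be the block's contribution to $\langle h,u_t\rangle$. Then
$$\mathbb ER\le C\sum_jw_j\,\mathbb EU_j^+-\sum_jw_j\,\mathbb EU_j^-. \tag{8}$$
Set $\bar n=\max(n,2^{j_0})$, $\Lambda=\log_2\bar n\ge j_0$ and $\bar q=4\Lambda/\bar n$.

**Lemma 6.**

1. Always $\mathbb ER\le C\min(1,\Theta/\varepsilon)$ and $\mathbb ER\le C\Lambda\bar n^{-\rho}$.
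2. If $\varepsilon>\Theta$, then $\mathbb ER\le Cw_J\Theta/\varepsilon$.
3. If $\varepsilon\le\Theta$, then $\mathbb ER\le0$ provided that
$$\kappa(\bar q)\le\Lambda^{-2}. \tag{9}$$

*Proof.* Lemma 5(1) gives $\mathbb EU_j^+\le C\min(1,\theta_j/\varepsilon)$. Since $w_j\theta_j$ increases geometrically, this proves (2) and the first bound in (1).

Call $j$ *frequent* if $q_jn\ge4\Lambda$, and *rare* otherwise. Rare types satisfy $q_j\le\bar q$. Frequent types exist only if $n=\bar n$.

Let $j_1$ be the least integer with $2^{j_1}\ge\bar n\Lambda^2$. Then $j_0\le j_1\le J$ and $w_{j_1}\ge\bar n^{-\rho}/(2\Lambda)$. Lemma 5(2) and (7) give the first bound below, and a geometric sum gives the second:
$$\sum_{j\text{ frequent}}w_j\mathbb EU_j^+\le C\Lambda w_{j_0}^2\bar n^{\rho-1/2}\le\frac{Cw_{j_1}}\Lambda,\qquad\sum_{j\text{ rare}}w_j\le C\bar q^\rho\le C\Lambda^{3/2}w_{j_1}. \tag{10}$$
Since $\bar q^\rho\le C\Lambda\bar n^{-\rho}$, the second bound in (1) follows.

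For (3), first note that every type satisfies $\mathbb EU_j^+\le C\Lambda^{-2}$. For rare types this follows from (9). For frequent types, Lemma 5(2) and (7) give the bound $C\Lambda\bar n^{-1/4}\le C\Lambda^{-2}$.

Next, $jq_jn\le C/\Lambda$ for $j\ge j_1$. So Lemma 5(3) gives
$$\mathbb EU_j^-\ge1/16\qquad\text{whenever }j\ge j_1\text{ and }\theta_j\ge\varepsilon.$$

Suppose $\varepsilon\le\theta_{j_1}$. By (10), the positive part of (8) is at most $C\Lambda^{-1/2}w_{j_1}$. This is less than $w_{j_1}/16$, because $\Lambda\ge j_0$ is large.

Otherwise choose $j_*\in(j_1,J]$ with $\theta_{j_*-1}<\varepsilon\le\theta_{j_*}$. For $j<j_*$,
$$\mathbb EU_j^+\le C\min(\Lambda^{-2},2^{j-j_*})\le C\Lambda^{-1/2}2^{-3(j_*-j)/4},\qquad w_j\le2^{(j_*-j)/2}w_{j_*}.$$
The types $j\ge j_*$ contribute at most $C\Lambda^{-2}w_{j_*}$. So the positive part of (8) is at most $C\Lambda^{-1/2}w_{j_*}<w_{j_*}/16$. ∎

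Each coordinate of the block satisfies $\mathbb Eu_{t,i}^2\le CT^2\min(1,\Theta/\varepsilon)^2$. By independence, $\operatorname{Var}R\le C\Theta T^2\min(1,\Theta/\varepsilon)^2$. Chebyshev's inequality and a union bound show that, with probability at least $1-1/T$,
$$R\le\mathbb ER+T^{-2}\min(1,\Theta/\varepsilon)\qquad\text{at every time }t\le T. \tag{11}$$

### 2.4 Proof of Theorem 1(a)

If $r<1/4$, take $\rho=(r+1/4)/2$ and let $j_0$ be a large constant. If $r\ge1/4$, take $\rho=r$ and let $j_0$ be the least integer with
$$w_{j_0}\le T^{-\alpha}\ell^{-8}. \tag{12}$$
In both cases $2^{j_0}\le T$ and (7) holds.

Add to the main block one decoy, the *guard*, with rate $T^{-3/2}$, slope $s_0=T^{-3r/2}$ and profile 1. With probability at least $1-T^{-1/2}$ it never jumps. Its contribution to $\langle h,u_t\rangle$ is then
$$-\frac{s_0^2}{s_0+\varepsilon}\le-\frac{s_0}2\min(1,s_0/\varepsilon). \tag{13}$$

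If $\beta_1^4\le\beta_2$, then (4) gives
$$\kappa(\bar q)\le(\bar q^2n)^{1/8}\sum_{k:\,a_k>0}a_k\beta_2^{-\tau/8}\le2(16\Lambda^22^{-\Lambda})^{1/8}\le\Lambda^{-2}.$$
So (9) holds at every time. By Lemma 6 and (11),
$$R\le(Cw_J+T^{-2})\min(1,\Theta/\varepsilon).$$
We have $\Theta\le s_0$ and $w_J\le T^{-2r}=o(s_0)$. Hence (13) gives $\langle h,u_t\rangle<0$ for every $t\le T$.

Finally, $\|h\|_1\ge w_{j_0}$. By (6), $\|\sigma\|_1\le C$ if $r<1/4$, and $\|\sigma\|_1\le C\ell^2$ otherwise. Normalizing as in §2.1 finishes the proof. ∎

### 2.5 Proof of Theorem 1(b)

Keep $\rho$ as above, but choose $j_0$ by (12) for every $p$. Then $\bar n\ge2^{j_0}\ge\ell^{16}$.

First suppose that $\beta_1^4>\beta_2$ and $\beta_1\ge1/T$. Let $H\ge1$ be the least integer with $\beta_2^H\le T^{-40}$, and put $H'=\min(H,T)$. Add two groups to the main block and the guard.

* **The burst.** Let $\pi_*=1/(\ell H')$, $s_*=\pi_*^r$ and $\theta_*=s_*T^{-26}\in[T^{-27},T^{-26}]$. Take $T^{26}$ copies of one decoy, all sharing the same jumps, with slope $\theta_*$, rate $\pi_*$ and profile $\beta_2^{(k-1)/2}$. After time $H'$ they output their mean $\theta_*$.
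* **The spikes.** For each $m\le T$, take a decoy with slope and rate $T^{-3}$. Its profile is 1 at time $m$ and $T^{-20}$ at all other times.

These groups add at most 12 to $\|\sigma\|_1$, and their bounds $\sigma_i$ do not depend on $(\beta_1,\beta_2)$. With probability at least $1-2/\ell$, no decoy jumps and (11) holds. We show that then $\langle h,u_t\rangle<0$ for all $t\le T$.

*Case $t\le H$.* All decoys contribute negatively. If $\varepsilon>\Theta$ or (9) holds, argue as in §2.4. Otherwise put $\Psi=\sum_ka_k/\sqrt{b_k}$. Since $\kappa(\bar q)\le\bar q\Psi$, the failure of (9) gives
$$\Psi>\frac{\bar n}{4\Lambda^3}.$$
This forces $\beta_2^{t-1}<1/2$, because otherwise $\Psi\le\sqrt{2n}$. Hence $n\ge1/(2(1-\beta_2))$, and so $H\le C\ell n$.

For a burst coordinate, the square root in (1) equals $\theta_*\sqrt{t\beta_2^{t-1}/n}\ge T^{-47}\ge\varepsilon$. Its direction is therefore at most $-\Psi/(2\sqrt t)$. The whole burst contributes at most
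$$-\frac{s_*\Psi}{2\sqrt{H'}}\le-c\,\ell^{-9/2}\bar n^{1/2-\rho}\le-c\,\ell^{7/2}\bar n^{-\rho}.$$
This outweighs the bound $R\le C\ell\bar n^{-\rho}$ from Lemma 6(1) and (11).

*Case $t>H$.* The main block and the burst together contribute at most $C\min(\sqrt T,T^{-26}/\varepsilon)$.

If $\varepsilon>T^{-23}$, the guard contributes at most $-T^{-24}/(2\varepsilon)$ by (13), which suffices.

If $\varepsilon\le T^{-23}$, consider the spike $m=t-H$. The minimality of $H$ gives $\beta_1^{H-1}\ge T^{-10}$. So $a_m\ge\beta_1^H/T\ge T^{-12}$, while $b_m\le T^{-40}$. The spike's numerator in (1) is at most $-T^{-15}$, and its denominator is at most $3T^{-23}$. It contributes at most $-T^5/3$, which suffices.

*The remaining pairs.* If $\beta_1^4\le\beta_2$, then (9) holds by §2.4. If $\beta_1<1/T$, it holds because $\kappa(\bar q)\le\bar q\sqrt n+\beta_1$. For these pairs, use the same two extra groups with $H'=T$ and all profiles equal to 1. They contribute negatively, so §2.4 applies, and $d,L,\sigma$ are unchanged.

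In every case, §2.1 gives stalling at level $cw_{j_0}/\ell^2$. ∎

**Mini-batches.** Replace each Poisson variable of mean $q$ by $B$ times a Poisson variable of mean $q/B$. The average of $B$ independent samples then has exactly the law used above. By (5), the single-sample noise bounds grow by a factor $B^r$. The batch form of (2) in [10] has $BT$ in place of $T$, and it is invariant under this change. It therefore fails for every prescribed batch size.

### 2.6 Proof of Theorem 2

Take $\rho=r$, and let $j_0$ be the least integer with $w_{j_0}\le T^{-\alpha'}\ell^{-8}$. Since $\alpha'\le r/2$, we have $2^{j_0}\le T$. For each $j\in[j_0,J]$, use a single coordinate that outputs $w_j\ell^{-3}$ times a type-$j$ variable. Then $\|\sigma\|_1\le1$ and $\|h\|_1\ge\frac12T^{-\alpha'}\ell^{-11}$. Moreover,
$$\ell^3\langle h,u_t\rangle=\sum_jw_j\mu_j(U_j^+-U_j^-),$$
with $\eta=\varepsilon_t\ell^3/w_j$ for type $j$.

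Write $\bar n_t=\max(n_t,2^{j_0})$. Since $\beta_1\le\beta_2$, (4) gives $\kappa(q)\le2q\sqrt{n_t}$. If $q_jn_t\ge4\ell$, apply Lemma 5(2). Otherwise $q_j\le4\ell/\bar n_t$, and we apply Lemma 5(1). In both cases $\mathbb EU_j^+\le C\ell w_j\bar n_t^{r-1/2}$. Hence
$$\mathbb E\sum_jw_j\mu_jU_j^+\le C\ell^{-15}T^{-2\alpha'}\bar n_t^{r-1/2}.$$

Now take the least $j$ with $2^j\ge\bar n_t\ell^3$. By Lemma 5(3), except with probability $C\ell^{-2}$,
$$w_jU_j^-\ge c\ell^{-3/2}\bar n_t^{-r}\quad\text{if }\varepsilon_t=0,\qquad\qquad w_jU_j^-\ge c\ell^{-6}\bar n_t^{-2r}\quad\text{if }\varepsilon_t\le1.$$
In the two cases $2\alpha'$ equals $(2r-\frac12)_+$ and $(3r-\frac12)_+$ respectively. So in both cases the lower bound is at least
$$\Gamma_t:=c\ell^{-6}T^{-2\alpha'}\bar n_t^{r-1/2}.$$

It follows that $\ell^3\langle h,u_t\rangle\le F_t-\Gamma_t$, where $F_t\ge0$ and $\mathbb EF_t\le C\ell^{-2}\Gamma_t$. Apply Markov's inequality at the times $t=\min(2^m,T)$. With probability at least $1-C/\ell$, we have $\sum_{k\le t}F_k\le\frac12\sum_{k\le t}\Gamma_k$ at all these times.

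Since $\Gamma_t$ is nonincreasing, this gives $\sum_{k\le t}F_k\le\sum_{k\le t}\Gamma_k$ for every $t\le T$. Now apply §2.1. ∎

## 3. Proof of Theorem 3

The proof uses predictable denominators [17], an expansion of the momentum by age [18], and a free offset in the denominator [11].

From now on, constants depend only on $\beta_1$, and $\beta=\beta_2$. We omit the coordinate index in scalar formulas. We use
$$a_{tk}\beta^{-\tau}\le\beta_1^{\tau/2},\qquad a_{tt}\ge1-\beta_1,\qquad\tfrac12\min(t,n)\le n_t\le\min(t,n).$$

**Step 1: normalized gradients.** Put
$$S_t=\sum_{k\le t}\beta^{\tau}g_k^2,\qquad D_t=\sqrt{S_t/n_t}+\varepsilon,\qquad z_k=\frac{\sqrt n\,|g_k|}{\sqrt{S_k+\varepsilon^2}}\le\sqrt n.$$
Then
$$|g_k|/D_t\le\beta^{-\tau/2}\sqrt{n_t/n}\;z_k. \tag{14}$$
Consequently $|u_t|\le C\sqrt n$ and $\sum_tu_t^2\le C\sum_kz_k^2$. By (S), $\|h_t\|_1\le\sqrt2G+C\gamma T^{3/2}\|L\|_1$.

Using $1-1/x\le\log x$,
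$$\sum_{k\le T}z_k^2\le n\sum_{k\le T}\log\frac{S_k+\varepsilon^2}{\beta(S_{k-1}+\varepsilon^2)}\le2T+2n\log\Big(1+\frac{\sqrt{S_T}}\varepsilon\Big).$$
Since $\sqrt{S_T}\le\sum_k|g_k|$, Jensen's inequality gives
$$\sum_{k\le T}\mathbb Ez_k^2\le CT\mathcal L. \tag{15}$$

**Step 2: weighted descent.** For $k\le t$, let $P_{kt}$ be $s$ plus the value of $D_t$ obtained when $g_k,\dots,g_t$ are all replaced by $h_k$. This quantity is known before $g_k$ is drawn. It satisfies $P_{kt}\ge\max(s+\varepsilon,|h_k|/\sqrt{n_t})$. By the triangle inequality,
$$|D_t-P_{kt}|\le s+n_t^{-1/2}\sum_{m=k}^t(|\xi_m|+|h_m-h_k|).$$
Write
$$\frac{h_tg_k}{D_t}=\frac{h_kg_k}{P_{kt}}+\frac{h_k}{P_{kt}}\frac{g_k}{D_t}(P_{kt}-D_t)+(h_t-h_k)\frac{g_k}{D_t}.$$
By (14),
$$\frac{h_tg_k}{D_t}\ge\frac{h_kg_k}{P_{kt}}-\beta^{-\tau/2}\frac{|h_k|}{P_{kt}}z_k\Big(s+\frac1{\sqrt n}\sum_{m=k}^t|\xi_m|\Big)-2\beta^{-\tau/2}z_k\sum_{m=k}^t|h_m-h_k|. \tag{16}$$

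Let $\zeta_k=\mathbb E_{k-1}z_k^2$. Since $z_k/\sqrt n\le1$ and $1/r\ge2$, Hölder's inequality gives
$$\mathbb E_{k-1}\big[z_k|\xi_m|/\sqrt n\big]\le\sigma(\zeta_k/n)^r\le s\sqrt{1+\zeta_k}.$$
By Young's inequality, the first two terms on the right of (16) have conditional expectation at least
$$\frac{h_k^2}{2P_{kt}}-\beta^{-\tau}(\tau+2)^2(1+\zeta_k)\frac{s^2}{2(s+\varepsilon)}.$$

For the last term, (S) gives
$$\sum_iz_{k,i}|h_{m,i}-h_{k,i}|\le\gamma\|z_k\|_L\sum_{j=k}^{m-1}\|u_j\|_L.$$
After multiplying by $a_{tk}$ and summing, these terms total at most $C\gamma\sum_k\|z_k\|_L^2$.

Smoothness also gives $\sum_t\langle h_t,u_t\rangle\le\Delta/\gamma+\frac\gamma2\sum_t\|u_t\|_L^2$. Multiply (16) by $a_{tk}$, sum over $i,k,t$, and take expectations. Keep only the positive terms with $k=t$, and use (15). With $P_k=P_{kk}$, we obtain
$$\frac1T\sum_{k,i}\mathbb E\frac{h_{k,i}^2}{P_{k,i}}\le CQ. \tag{17}$$

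**Step 3: removing the weights.** Put
$$H_t=\Big(\sum_kb_{tk}h_k^2\Big)^{1/2},\qquad X_t=\Big(\sum_kb_{tk}\xi_k^2\Big)^{1/2}+\varepsilon+s.$$
Then $P_k\le H_k+X_k$, and hence $\beta^{\tau/2}\sqrt{n_k}P_k\le\sqrt{n_t}(H_t+X_t)$. Therefore
$$H_t^2\le W_t(H_t+X_t),\qquad\text{where }W_t=n_t^{-1/2}\sum_{k\le t}\beta^{\tau/2}\frac{h_k^2}{P_k}.$$
This implies $H_t\le W_t+X_t$.

Since $\sum_{t\ge k}\beta^{\tau/2}n_t^{-1/2}\le C\sqrt n$, we have $\sum_tW_t\le C\sqrt n\sum_kh_k^2/P_k$. Bounding the $\ell_2$ norm by the $\ell_p$ norm and using (4) gives $\mathbb EX_t\le\varepsilon+3\sigma n^{1/2-r}$. Thus
$$\frac1T\sum_{k,i}\mathbb EP_{k,i}\le C\big(\sqrt nQ+\|\varepsilon\|_1+\|\sigma\|_1n^{1/2-r}\big).$$
The Cauchy–Schwarz inequality and (17) finish the proof. ∎

## 4. Proof of Theorem 4

We treat the denominator as an implicit clipping rule, as suggested in [7]. The shifted iterates and the induction on the gradient size follow [2].

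Put $A=A_T$ and $\omega=\sqrt{T/n}\ge1$. The choice (3) gives
$$\omega=G/A,\qquad\|\varepsilon\|_1=A\sqrt n,\qquad\gamma\|\varepsilon\|_1=\Delta/\omega^2,\qquad\gamma^2T\|L\|_1=\Delta.$$
Take $K\ge2$ large enough that $n\ge K$ implies $\beta_1\le\beta^2$. Until $K$ is fixed in Step 2, constants do not depend on it.

Call $t\le T$ *active* if $\|h_k\|_{1/L}^2\le K\Delta$ for all $k\le t$. This event is known before $g_t$ is drawn, and $t=1$ is active. All random sums below are restricted to active times.

At an active time, $|h_t|\le\varepsilon$ and $\sigma\le\varepsilon$. For predictable $P\ge\varepsilon$ and $0<M\le P\sqrt n$, splitting according to whether $|g_t|\le2|h_t|$ gives
$$\mathbb E_{t-1}\big[|g_t|\min(|g_t|,M)\big]\le4h_t^2+4\sigma^pM^{2-p}\le8\varepsilon P. \tag{18}$$

We use two standard exponential-supermartingale bounds. Each holds for all partial sums simultaneously, with probability at least $1-e^{-\omega}$.

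* **(E1)** For adapted $0\le X_t\le B$: $\ \sum X_t\le2\sum\mathbb E_{t-1}X_t+B\omega$.
* **(E2)** For martingale differences $|M_t|\le B$ and $0<\theta\le1/B$: $\ \sum M_t\le\theta\sum\mathbb E_{t-1}M_t^2+\omega/\theta$.

**Step 1: one iteration.** Keep $D_t$ as in §3. Now let $P_t$ and $u_t^0$ be the values of $D_t$ and $u_t$ when $g_t$ is replaced by 0. Set $\bar g_t=\min(|g_t|,P_t\sqrt{n_t})$. Then
$$\frac{|g_t|}{D_t}\le\frac{\bar g_t}{P_t},\qquad0\le1-\frac{P_t}{D_t}\le\frac{\bar g_t}{P_t\sqrt{n_t}}. \tag{19}$$
The variable $Z_t=g_t^2/D_t^2$ satisfies $Z_t\le n_t$. By (18), $\mathbb E_{t-1}Z_t\le8$. Since $D_t^2\ge\beta^\tau D_k^2/(\tau+1)$, Jensen's inequality gives
$$u_t^2\le\sum_{k\le t}(\tau+1)\beta_1^{\tau/2}Z_k\le Cn_t. \tag{20}$$

Set $u_0=0$, and note that $u_1^0=0$. For $t\ge2$ we have $u_t^0=(1-a_{tt})(D_{t-1}/P_t)u_{t-1}$. Here $|1-a_{tt}-\beta_1|\le1/t$ and $1\le D_{t-1}/P_t\le1+C/n_t$. Hence
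$$|u_t^0-\beta_1u_{t-1}|\le C|u_{t-1}|/n_t.$$
Moreover,
$$u_t-u_t^0=a_{tt}\frac{g_t}{D_t}-u_t^0\Big(1-\frac{P_t}{D_t}\Big)=a_{tt}\frac{g_t}{P_t}-\Big(a_{tt}\frac{g_t}{P_t}+u_t^0\Big)\Big(1-\frac{P_t}{D_t}\Big).$$
The first expression, with (19) and (20), gives $|u_t-u_t^0|\le C\bar g_t/P_t\le C\sqrt n$. The second, with (18) and (19), gives
$$\Big|\mathbb E_{t-1}(u_t-\beta_1u_{t-1})-a_{tt}\frac{h_t}{P_t}\Big|\le\frac{C\varepsilon(1+|u_{t-1}|)}{P_t\sqrt{n_t}}+\frac{C|u_{t-1}|}{n_t}.$$
By Young's inequality and $|h_t|\le\varepsilon\le P_t$,
$$h_t\,\mathbb E_{t-1}(u_t-\beta_1u_{t-1})\ge\frac{(1-\beta_1)h_t^2}{2P_t}-\frac{C\varepsilon(1+u_{t-1}^2)}{n_t}. \tag{21}$$

**Step 2: every time is active.** Let $y_t=x_t-\gamma\beta_1u_{t-1}/(1-\beta_1)$, so that
$$y_{t+1}-y_t=-\frac{\gamma}{1-\beta_1}(u_t-\beta_1u_{t-1}).$$
Put $\mathcal E_t=\sum_ih_{t,i}^2/P_{t,i}$. By (S) and (21),
$$f(y_{t+1})-f(y_t)\le-\frac\gamma2\mathcal E_t+M_t+C\gamma\sum_i\frac{\varepsilon_i(1+u_{t-1,i}^2)}{n_t}+C\gamma^2\big(\|u_t\|_L^2+\|u_{t-1}\|_L^2\big). \tag{22}$$
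Here $M_t$ is $-\gamma\langle h_t,u_t-u_t^0\rangle/(1-\beta_1)$ minus its conditional mean.

At active times $\|h_t\|_1\le\sqrt KG$, so $|M_t|\le C\sqrt K\Delta/\omega$. By Cauchy–Schwarz and (18),
$$\mathbb E_{t-1}M_t^2\le C\gamma^2\mathcal E_t\sum_i\frac{\mathbb E_{t-1}\bar g_{t,i}^2}{P_{t,i}}\le\frac{C\Delta}{\omega^2}\gamma\mathcal E_t.$$
So (E2), with $\theta=c\omega/(\sqrt K\Delta)$, gives $\sum M_t\le\frac\gamma4\sum\mathcal E_t+C\sqrt K\Delta$.

We have $\sum_t1/n_t\le C(\omega^2+\log T)\le C\omega^2$. Two applications of (E1) give
$$\sum_{t,i}L_iZ_{t,i}\le CT\|L\|_1,\qquad\sum_{t,i}\frac{\varepsilon_iZ_{t,i}}{n_t}\le C\omega^2\|\varepsilon\|_1.$$
By (20), the last two terms of (22) therefore sum to at most $C\Delta$. For every active $t$ we obtain
$$f(y_{t+1})-\inf f+\frac\gamma4\sum_{k\le t}\mathcal E_k\le C\sqrt K\Delta.$$
It follows that
$$\|h_{t+1}\|_{1/L}^2\le4\big(f(y_{t+1})-\inf f\big)+C\gamma^2n\|L\|_1\le C\sqrt K\Delta.$$
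Fix $K$ so that $C\sqrt K\le K$. By induction, all $t\le T$ are active, and $\sum_t\mathcal E_t\le CG\sqrt T$.

**Step 3: removing the weights.** From $|h|\le\sqrt n\,h^2/P+P/\sqrt n$ and $P_t\le D_t$,
$$\|h_t\|_1\le\sqrt n\,\mathcal E_t+C\min\big(G,\|D_t\|_1/\sqrt n\big). \tag{23}$$
The first terms sum to at most $CTA$. The times $t\le n$ contribute at most $CnG\le CTA$.

For the remaining times, define
$$I_k=\sum_i\frac{g_{k,i}^2}{\varepsilon_i}\mathbf 1\{|g_{k,i}|\le\varepsilon_i\sqrt n\},\qquad O_k=\sum_i|g_{k,i}|\,\mathbf 1\{|g_{k,i}|>\varepsilon_i\sqrt n\}.$$
Then $I_k\le n\|\varepsilon\|_1$. By (18), $\mathbb E_{k-1}I_k\le8\|\varepsilon\|_1$ and $\mathbb E_{k-1}O_k\le8A$.

For $t>n$ we have $b_{tk}\le2\beta^\tau/n$. Using $\sqrt x\le\varepsilon+x/\varepsilon$,
$$\frac{\|D_t\|_1}{\sqrt n}\le2A+\frac2{n^{3/2}}\sum_{k\le t}\beta^\tau I_k+\frac{\sqrt2}n\sum_{k\le t}\beta^{\tau/2}O_k.$$
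By (E1), $\sum_kI_k\le CT\|\varepsilon\|_1$. So the first two terms sum over $t$ to at most $CTA$.

By subadditivity of $\min(G,\cdot)$ and comparison with an integral, the last term contributes to the sum of (23) at most
$$C\sum_k\sum_{\tau\ge0}\min\Big(G,\frac{\beta^{\tau/2}O_k}n\Big)\le CnG\sum_k\log\Big(1+\frac{O_k}{nG}\Big).$$
The product $\prod_k(1+O_k/(nG))$ has expectation at most $\exp(8TA/(nG))$. By Markov's inequality, with probability at least $1-e^{-\omega}$, the last display is at most $C(TA+nG\omega)\le CTA$.

We used five events, each failing with probability at most $e^{-\omega}=e^{-G/A}$. ∎

## 5. What remains open

The lower bounds keep $\beta_1$ and $\beta_2$ constant in time, as in [10]. The logarithmic factors and the dimension $T^{50}$ are not optimized, and at $p=4/3$ a logarithmic rate is not excluded. For a fixed $\varepsilon>0$ in low dimension, the exact exponent is not determined here when $4/3<p<2$.
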